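\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\half}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ch}{Ch}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.} \itshape}{\par\medskip}

\title[Wave invariants from the cyclicity of the trace]{Wave invariants at non-degenerate closed geodesics from the cyclicity of the trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

This note gives a short proof of the results of Zelditch [Z2] on the wave invariants of a non-degenerate closed geodesic. Let $(M,g)$ be a compact Riemannian manifold of dimension $n+1$ and put $P=\sqrt\Delta$. Let $\gamma$ be a primitive closed geodesic of length $L$, and let $\Gamma\subset T^*M\setminus0$ be the cone through its orbit. If $\psi$ is a microlocal cutoff to a small neighborhood of $\Gamma$, the wave invariants of the iterate $\gamma^N$ are the coefficients in the singularity expansion
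$$\Tr\psi e^{itP}\sim a_{\gamma^N,-1}(t-NL+i0)^{-1}+\sum_{k\ge0}a_{\gamma^N,k}(t-NL)^k\log(t-NL+i0).$$
We write the eigenvalues of the linear Poincar\'e map $P_\gamma$ as $\rho_1^{\pm1},\dots,\rho_n^{\pm1}$, and call $\gamma$ {\it non-degenerate} if
\begin{equation}\rho^\mu\ne1\qquad(\mu\in\Z^n\setminus0).\tag{0.1}\end{equation}
The leading invariant is given by the theorem of Duistermaat and Guillemin [DG]:
\begin{equation}a_{\gamma^N,-1}=\frac L{2\pi}\Ch(P_\gamma^N),\qquad \Ch(P_\gamma^N)=\frac{\zeta_N}{|\det(1-P_\gamma^N)|^{1/2}},\qquad\zeta_N^4=1.\tag{0.2}\end{equation}

The first result describes the higher invariants. Following [Z1], a {\it Fermi--Jacobi--Floquet polynomial} is a universal expression built by sums, products and indefinite integrals along $\gamma$ from the following data: $L$; the derivatives $\partial^\alpha g$ on $\gamma$ in Fermi coordinates; the components of the normalized Jacobi eigenfields $Y$; those of $\dot Y$; and the numbers $\beta_j=(1-\rho_j)^{-1}$. These data have weights $1,-|\alpha|,\half,-\half,0$, and an integration adds $1$ to the weight.

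\begin{stmt}{Theorem I}
If $\gamma$ is non-degenerate, then $a_{\gamma,k}=\Ch(P_\gamma)\int_\gamma J_k\,ds$, where:

{\rm(i)} $J_k$ is a Fermi--Jacobi--Floquet polynomial, homogeneous of weight $-k-1$, in which $|\alpha|\le2k+4$;

{\rm(ii)} it has degree $\le6k+6$ in the Jacobi fields;

{\rm(iii)} each of its terms contains at most $2k+1$ indefinite integrals;

{\rm(iv)} it has degree $\le3k+3$ in the $\beta_j$.
\end{stmt}

In [Z2], part (iv) is stated with $k+2$. That bound needs correction: Remark (4.4) shows that $3k+3$ is optimal for every $k$. The bound $k+2$ does hold for the term of $a_{\gamma,k}$ containing the normal form polynomial $p_{k+1}$ below, provided its coefficients are treated as constants; see (3.6).

The second result is the inverse theorem, first proved by Guillemin [G2] for elliptic $\gamma$.

\begin{stmt}{Theorem II}
If $\gamma$ is non-degenerate, then $L$ and the wave invariants of $\gamma,\gamma^2,\dots$ determine the eigenvalues of $P_\gamma$ and all the polynomials $p_j$ in the quantum Birkhoff normal form {\rm(0.3)}. In particular they determine the classical Birkhoff normal form.
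\end{stmt}

\begin{stmt}{Corollary II.1}
If all closed geodesics of $(M,g)$ are non-degenerate and the length spectrum is simple, then the spectrum of $\Delta$ determines these normal forms at every closed geodesic.
\end{stmt}

The normal form acts on functions on $\R_s\times\R^n_y$ with $f(s+L,\epsilon y)=\zeta f(s,y)$. Here $\epsilon$ is a diagonal matrix of signs, with one $-1$ for each pair of negative eigenvalues of $P_\gamma$, and $\zeta$ is a Maslov factor, $\zeta^4=1$. (Both twists are suppressed in [Z2].) With $D=-i\partial$, put
$$X=D_s^{1/2}y,\qquad\Xi=D_s^{-1/2}D_y.$$
On each Fourier mode in $s$, a dilation turns these into $y$ and $D_y$. Each pair $\rho_j^{\pm1}$ carries an action operator $I_j$, defined in \S1.2, which in this model is as follows.
\medskip

\begin{center}
\begin{tabular}{l|l|l}
Block of $P_\gamma$ & Real actions & $I_j$\\ \hline
elliptic & $I^e=\half(X^2+\Xi^2)$ & $\pm I^e$\\
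real hyperbolic & $I^h=\half(X\Xi+\Xi X)$ & $\pm iI^h$\\
loxodromic & $I^{Re}=I^h_1+I^h_2$, \ $I^{Im}=X_1\Xi_2-X_2\Xi_1$ & $\half(\pm I^{Im}\pm iI^{Re})$
\end{tabular}
\end{center}

\begin{stmt}{Theorem B}
If $\gamma$ is non-degenerate, there is a Fourier integral operator $W$ from $M$ to the model, microlocally unitary near $\Gamma$, such that
\begin{equation}WPW^{-1}=\cR+\sum_{j\ge1}p_j(I)\cR^{-j}=D_s+\frac{H_0}L+\sum_{j\ge1}\tilde p_j(I)D_s^{-j}\tag{0.3}\end{equation}
to infinite order along $\{y=\eta=0,\ \sigma>0\}$. Here $\cR=D_s+H_0/L$, and $H_0=\sum\theta_jI_j$ is a real combination of the real actions, with $e^{i\theta_j}=\rho_j$ (or $-\rho_j$ if $\rho_j<0$). The polynomials $p_j,\tilde p_j$ have degree $\le j+1$. In the remainder after $\tilde p_k$, the symbol of order $1-j$ vanishes to order $2(k+2-j)$.
\end{stmt}

Theorem II recovers the normal form as a function of the $I_j$. The sign in $I_j=\pm I^e$ records the sense in which $P_\gamma$ rotates an elliptic plane. It is part of the linear data, which [Z2, \S6] takes as known, and we do not claim to recover it.

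Let us compare the proof with the earlier ones. In [G2], [Z1] and [Z2] the wave invariants are computed as non-commutative residues of Fourier integral operators. In [Z2] the normal form is assembled from a semi-classical one by Hermite and Mellin expansions, and its trace is found from the metaplectic character. The proof of Theorem II by Iantchenko, Sj\"ostrand and Zworski [ISZ] is short, but it rests on the monodromy trace formula of [SZ], the normal form for Fourier integral operators of [IS], and a theorem of Fried [Fr]. It also evaluates a model trace for each type of block. Guillemin and Paul [GP] give another proof, written for elliptic orbits and based on Hermite functions.

We use none of these results, and we evaluate no model trace. The identity $\Tr CC'=\Tr C'C$ does the work. First, it shows that vanishing of a symbol on $\Gamma$ can be traded for a lower order (Lemma (3.1)). This is the only estimate in the paper. Second, applied to the creation and annihilation operators of the Jacobi fields, it expresses every term of the expansion through the leading one (Proposition (3.3)). The inversion then comes down to a Vandermonde determinant. The type of an eigenvalue matters only in writing down the real model for Theorem B. Besides [DG], we need only the pseudodifferential calculus, Egorov's theorem and the quantization of canonical transformations, as in [H] and [T].

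Several ingredients are borrowed. The filtration of \S1.1 is that of Boutet de Monvel [BdM]. The operators attached to Jacobi fields are those of [BB] and [Z1], and \S2 is Birkhoff's usual induction. Commutators enter the theory of residue traces in [G1]. The derivation of Wick's rule from cyclicity goes back to Gaudin [Ga], and the functional of \S1.4 is the twisted trace used in deformation quantization [Fe]. The monodromy in \S4 is a formal version of that of [SZ]. What appears to be new is that these devices suffice for the whole singularity expansion.

In \S1 we set up the algebra of operators near $\Gamma$, and in \S2 we prove Theorem B. The trace is computed in \S3. Theorem I is proved in \S4 and Theorem II in \S5; these last two sections are independent of each other.

\section{Preliminaries}

\noindent{\bf \S1.1: Operators near $\Gamma$}
\medskip

Operators act on half-densities. Their symbols may have homogeneous terms of any degree in $\half\Z$; an operator is {\it classical} if only integer degrees occur. Take Fermi coordinates $(s,y)$, $s\in\R$, relative to a parallel normal frame. With the dual variables $(\sigma,\eta)$, they are coordinates on the universal cover of a neighborhood of $\Gamma=\{y=\eta=0,\ \sigma>0\}$. Let $\tau$ be the pull-back by the deck transformation $(s,y)\mapsto(s+L,Ty)$, $T\in O(n)$.

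Taylor expansion of the complete symbol at $\Gamma$ turns an operator into a formal sum of monomials
$$f(s)\,y^\mu D_y^\nu D_s^c,\quad\text{of {\it order} }c+|\nu|\text{ and {\it level} }c+\half(|\nu|-|\mu|).$$
Let $\tilde\cA$ be the algebra of all such sums of bounded order, with $f\in C^\infty(\R)$. By Borel's lemma, its $\tau$-invariant part $\cA$ is the algebra of pseudodifferential operators modulo {\it flat} ones, that is, those whose symbols vanish to infinite order on $\Gamma$. An operator has level $\le d$ if all its monomials do. Equivalently, its symbol of degree $m$ vanishes on $\Gamma$ to order $2(m-d)$ for every $m>d$. By the composition formula, levels add under multiplication. A series of bounded order converges in $\tilde\cA$ if its levels tend to $-\infty$.

The level is intrinsic. Indeed, consider the products $C'Z_1\cdots Z_r$, $r\ge0$, where $C'$ has order $d+r/2$ and the $Z_i$ have order $0$ and principal symbols vanishing on $\Gamma$. They have level $\le d$. Conversely, if an operator has level $\le d$ and order $m>d$, we can lower its order by subtracting such products with $r=2(m-d)$. So the operators of level $\le d$ are the finite sums of these products. By Egorov's theorem, conjugation by an elliptic Fourier integral operator therefore preserves level and flatness along corresponding cones.

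\medskip
\noindent{\bf \S1.2: Ladder systems}
\medskip

The operators $X,\Xi$ have order $\half$ and level $0$. They commute with $D_s$, and $[X_j,\Xi_k]=i\delta_{jk}$. We correct functions of $s$ so that they too commute with $X,\Xi$. Put
$$f_z=D_s^zf(s)D_s^{-z}=\sum_{r\ge0}\binom zr(D^rf)(s)D_s^{-r},$$
and define $f(S)$ by substituting $z=\frac i4(y\cdot D_y+D_y\cdot y)$ in the sum. This $z$ is skew-adjoint and commutes with $s$ and $D_s$. Hence $f\mapsto f(S)$ is a $*$-homomorphism, and $[D_s,f(S)]=-if'(S)$. The element $f(S)$ is classical of order $0$, has principal symbol $f(s+y\cdot\eta/2\sigma)$, and equals $f(s)$ modulo level $-1$. Since $zy=y(z+\half)$, we have
$$f(S)X=y\,f_{z+1/2}D_s^{1/2}=Xf(S),$$
and likewise $f(S)\Xi=\Xi f(S)$.

Let $H(s,x,\xi)$ be a real quadratic form in $(x,\xi)\in\R^{2n}$ with $H(s+L,Tx,T\xi)=H(s,x,\xi)$. Using the symmetric ordering, put
$$\cL=D_s+H(S,X,\Xi).$$
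This is a classical self-adjoint element of $\cA$ of order $1$. To a complex solution $Y=(Y_x,Y_\xi)$ of Hamilton's equations for $H$ we attach $\hat Y=Y_x(S)\cdot\Xi-Y_\xi(S)\cdot X$. Direct calculation gives
$$[\cL,\hat Y]=0,\qquad[\hat Y,\hat Y']=i\omega(Y,Y'),\qquad\omega(Y,Y')=Y_x\cdot Y'_\xi-Y_\xi\cdot Y'_x.$$
Also $\tau$ acts on the $\hat Y$ through the monodromy $Y\mapsto T^{-1}Y(\cdot+L)$. Assume that the monodromy has the eigenvalues $\rho_j^{\pm1}$, which are simple by (0.1). Choose eigenvectors $Y_j^\pm$ with $\omega(Y_j^+,Y_j^-)=-i$, and put $A_j=\hat Y_j^+$, $B_j=\hat Y_j^-$. Then
\begin{equation}[A_j,B_j]=1,\qquad[\cL,f(S)]=-if'(S),\tag{1.1}\end{equation}
all other pairs of these generators commute, and
\begin{equation}\tau\cL=\cL,\qquad\tau f(S)=f(S+L),\qquad\tau A_j=\rho_jA_j,\qquad\tau B_j=\rho_j^{-1}B_j.\tag{1.2}\end{equation}
The powers $\cL^l$, $l\in\half\Z$, of the elliptic element $\cL$ commute with $A,B$ and obey the usual rule $\cL^lf(S)=\sum_r\binom lr(D^rf)(S)\cL^{l-r}$.

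Let $\cW$ be the Weyl algebra generated by $A,B$. It is stable under adjoints and has the basis $A^\mu B^\nu$. The {\it actions} are $I_j=B_jA_j+\half$. By (0.1), the $\tau$-invariant part of $\cW$ is spanned by the elements
$$A^\mu B^\mu=\prod_j(I_j+\half)(I_j+\tfrac32)\cdots(I_j+\mu_j-\half),$$
so it is the polynomial ring $\C[I]$.

\begin{stmt}{(1.3) Lemma}
The elements of $\tilde\cA$ of order $\le m$ and level $\le d$ are the series $\sum_{l\le d}c_l(S)\cL^l$, where $c_l:\R\to\cW$ is smooth and of degree $\le2(m-l)$ in $A,B$. The $c_l$ are unique. The element is classical if and only if each $c_l$ has the parity of $2l$.
\end{stmt}

\noindent{\bf Proof}: A monomial $f(s)y^\mu D_y^\nu D_s^c$ of level $l$ equals $f(S)X^\mu\Xi^\nu\cL^l$ modulo lower level. Both have order $l+\half(|\mu|+|\nu|)$, and their symbols descend in integer steps. Moreover $X,\Xi$ are related to $A,B$ by an invertible matrix of functions of $S$. The lemma follows by descending induction on the level. \qed
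\medskip

We call $(\cL,S,A,B)$ a {\it ladder system}, and give the same name to its conjugates by microlocally unitary Fourier integral operators. Such a conjugation is local, so it lifts to the covers and commutes with $\tau$. It preserves order, level, adjoints and classical operators. Thus (1.1)--(1.3) hold in every ladder system.

\medskip
\noindent{\bf \S1.3: The Laplacian}
\medskip

The {\it Fermi system} is the one with $H=\half(|\xi|^2+K(s)x\cdot x)$, where $\ddot Y+KY=0$ is the Jacobi equation. Its solutions are the pairs $(Y,\dot Y)$, and its monodromy is $P_\gamma$. In this system $X,\Xi$ correspond to the $\cW$-valued functions
\begin{equation}X(s)=i\sum_j\big(Y_j^-(s)A_j-Y_j^+(s)B_j\big),\qquad\Xi(s)=\dot X(s).\tag{1.4}\end{equation}

\begin{stmt}{(1.5) Lemma}
In the Fermi system, $P=\cL+\sum_{j\ge1}r_j(S)\cL^{-j/2}$. Here $r_j$ is a universal polynomial in $X,\Xi$ and the $\partial^\alpha g$ with $|\alpha|\le j+2$. It has degree $\le j+2$ in $X,\Xi$ and weight $-1-j/2$.
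\end{stmt}

\noindent{\bf Proof}: On half-densities $\Delta$ is $\sum D_ag^{ab}D_b$ plus a function. In Fermi coordinates $g^{00}=1+Ky\cdot y+O(|y|^3)$, and the other entries are $\delta^{ab}+O(|y|^2)$. So, modulo level $\half$,
$$\Delta=D_s^2+(Ky\cdot y)D_s^2+|D_y|^2=\cL^2.$$
By (1.3), $P=\sum_{j\ge-2}r_j(S)\cL^{-j/2}$ with $\deg r_j\le j+2$, and $r_{-2}=1$ because the principal symbol of $P$ is $\sigma$ on $\Gamma$. The equation $P^2=\Delta$ expresses $2r_j$ through the earlier coefficients and those of $\Delta$. In particular $r_{-1}=r_0=0$.

This recursion, like the rewriting in (1.3), only multiplies and differentiates Taylor coefficients of $g$. Both are homogeneous if $s,y$ have weight $1$ and $D_s,D_y$ have weight $-1$; then $X,\Xi,\cL,P$ have weights $\half,-\half,-1,-1$. So $r_j$ is universal of weight $-1-j/2$. A monomial of $r_j$ with $a$ factors $X$ and $b$ factors $\Xi$ therefore contains $1+\half(j+a-b)\le j+2$ derivatives of $g$ in all. \qed

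\medskip
\noindent{\bf \S1.4: A functional on the Weyl algebra}
\medskip

For $N\ge1$ define a linear functional on $\cW$ by
\begin{equation}\la A^\mu B^\nu\ra_N=\delta_{\mu\nu}\,\mu!\prod_j(1-\rho_j^N)^{-\mu_j}.\tag{1.6}\end{equation}
It satisfies
\begin{equation}\la cb\ra_N=\la b\,\tau^{-N}c\ra_N\qquad(b,c\in\cW).\tag{1.7}\end{equation}
It is enough to check this when $c$ is a generator and $b$ a basis element. For $c=A_j$ both sides vanish unless $b=A^\mu B^{\mu+e_j}$, and then (1.7) follows from $bA_j=A_jb-(\mu_j+1)A^\mu B^\mu$. For $c=B_j$ take $b=A^{\mu+e_j}B^\mu$ and use $B_jb=bB_j-(\mu_j+1)A^\mu B^\mu$.

\section{The normal form: Proof of Theorem B}

\begin{stmt}{(2.1) Proposition}
Take a ladder system in which $P-\cL$ has level $\le-\half$. There is a classical self-adjoint operator $Q$ on $M$, of order $1$ and level $\le-\half$, such that in $\cA$
$$e^{iQ}Pe^{-iQ}=\cL+V(I,\cL),\qquad V(I,\sigma)=\sum_{j\ge1}p_j(I)\sigma^{-j},\qquad\deg p_j\le j+1.$$
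\end{stmt}

\noindent{\bf Proof}: For any such $Q$, the operator $e^{iQ}$ is a unitary Fourier integral operator whose canonical transformation fixes $\Gamma$. Taylor's formula for $e^{iuQ}Pe^{-iuQ}$ and the invariance of the level give $e^{iQ}Pe^{-iQ}=\sum_r(i\ad Q)^rP/r!$ in $\cA$.

We construct $Q=Q_1+Q_2+\cdots$ with $Q_j$ of level $\le-j/2$. Suppose that $Q_1+\dots+Q_{j-1}$ puts $P$ in the required form, with self-adjoint $p_l$, up to an error of level $\le-j/2$. For $j=1$ this is the hypothesis. Let $r(S)\cL^{-j/2}$ be the leading term of the error. By (1.3), $r=\sum r_{\mu\nu}(s)A^\mu B^\nu$ is self-adjoint, of degree $\le j+2$, and of the parity of $j$. Its $\tau$-invariance means that
$$r_{\mu\nu}(s+L)=\rho^{\nu-\mu}r_{\mu\nu}(s).$$
If $\mu\ne\nu$, then $\rho^{\nu-\mu}\ne1$, so a suitable constant of integration gives a primitive of $r_{\mu\nu}$ obeying the same rule. If $\mu=\nu$, then $r_{\mu\mu}$ minus its mean has a periodic primitive. Hence
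$$r=q'+p,\qquad q(S)\in\cA,\quad p\in\C[I],$$
where $q$ and $p$ have the same parity and degree bound as $r$. Taking self-adjoint parts, we may assume that both are self-adjoint. For odd $j$ we have $p=0$. For even $j$ we put $p_{j/2}=p$, which has degree $\le j/2+1$ in $I$.

Let $Q_j$ be the self-adjoint part of $q(S)\cL^{-j/2}$; it is classical of order $\le1$. Modulo level $-(j+1)/2$, adding $Q_j$ to the exponent changes the conjugate of $P$ by $i[Q_j,\cL]=-q'(S)\cL^{-j/2}$. This completes the induction. The sum of the $Q_j$ converges in $\cA$, and we take for $Q$ a classical self-adjoint representative. \qed
\medskip

\noindent{\bf Proof of Theorem B}: The eigenvalues of $P_\gamma$ are simple, so it is a symplectic sum of rotations, real hyperbolic $2\times2$ blocks and loxodromic $4\times4$ blocks. Hence it is symplectically conjugate to $\epsilon$ times the time-one flow of a real combination $H_0$ of the real actions. Apply \S1.2 on the model, with $T=\epsilon$ and $H=H_0/L$. The resulting ladder system has $\cR$ as its first element. Diagonalizing each block gives the table of \S0 and $H_0=\sum\theta_jI_j$.

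By the choice of $H_0$, there is a real symplectic isomorphism $Y\mapsto Y_0$ from Jacobi fields to model solutions which intertwines the monodromies. Let $Y$ run through a real basis. The principal symbols of $(S,\cL,\hat Y)$ in the Fermi system, and those of $(S,\cR,\hat Y_0)$ in the model, are homogeneous coordinates on the two covers. They have the same Poisson brackets and transform alike under $\tau$. Equating them thus defines a homogeneous canonical transformation from a neighborhood of $\Gamma$ to the model.

Choose $\zeta$ to cancel the holonomy of its Maslov bundle. We can then quantize it by a microlocally unitary Fourier integral operator $W_0$ with locally constant principal symbol. Conjugation by such an operator preserves subprincipal symbols, by the transport equation [H, Theorem 25.2.4]. Therefore $W_0^{-1}\cR W_0$ has the principal symbol of $\cL$ and, like $\cR$ and $P$, zero subprincipal symbol. By (1.5), $P-W_0^{-1}\cR W_0$ has level $\le-\half$.

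Now apply (2.1) to the model system transported to $M$ by $W_0$, and put $W=W_0e^{iQ}$. This gives the first form in (0.3), and the binomial expansion of $\cR^{-j}$ gives the second. The remainder after $\tilde p_k$ has order $1$ and level $\le-k-1$, which is the last assertion. \qed

\section{The wave trace of the normal form}

Conjugating the ladder system of (2.1) by $e^{-iQ}$, we may assume in this section that $P=\cL+V$ in $\cA$, with $V=V(I,\cL)$. Represent $V$ by a classical self-adjoint operator. Its principal symbol vanishes to at least third order on $\Gamma$, so after a cutoff its modulus is at most half the principal symbol of $P$. The operators
$$\cL_u=P-(1-u)V,\qquad0\le u\le1,$$
are then elliptic, self-adjoint and bounded below, and $\cL_0$ represents $\cL$. Their Hamilton flows $\Phi^t_u$ agree with the geodesic flow to first order along $\Gamma$. Put $U=e^{it\cL_u}$ and fix $N\ge1$. The traces below are distributions in $t$. They are cyclic, because $U$ becomes smoothing when integrated against a test function.

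\begin{stmt}{(3.1) Lemma}
There are a conic neighborhood $\Omega$ of $\Gamma$ and an interval around $NL$ with the following property. Let $C=C(t,u)$ be a smooth family of pseudodifferential operators, microsupported in a closed subcone of $\Omega$, of level $\le d<-n-1-r$. Then $\Tr CU$ is a $C^r$ function of $t$ on that interval, depending continuously on $u$.
\end{stmt}

\noindent{\bf Proof}: If $C$ has {\it order} $\le d$, then $CU$ and its first $r$ derivatives in $t$ are of trace class, and the claim is clear. So it suffices to show that if $C$ has order $m>d$, its order can be lowered without changing the trace or raising the level above $d$.

Choose finitely many operators $Z_i$ of order $0$ whose principal symbols $z_i$ vanish on $\Gamma$ and whose differentials $dz_i$ span its conormal bundle. By Egorov's theorem, $Z_i'=UZ_iU^{-1}-Z_i$ has order $0$ and principal symbol $z_i'=z_i\circ\Phi^t_u-z_i$, which also vanishes on $\Gamma$. Thus $Z_i$ and $Z_i'$ have level $\le-\half$. At $t=NL$ the $dz_i'$ span the conormal bundle, because $P_\gamma^N-1$ is invertible. By compactness, the $z_i'$ generate the ideal of $\Gamma$ in a fixed cone $\Omega$, for all $u$ and all $t$ near $NL$.

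The principal symbol of $C$ vanishes to order $2(m-d)\ge1$ on $\Gamma$. Write it as $\sum c_iz_i'$, with $c_i$ smooth in $(t,u)$, supported in $\Omega$, and vanishing to order $2(m-d)-1$. Quantize the $c_i$ to operators $C_i$ of order $m$ and level $\le d+\half$. By cyclicity,
$$\Tr C_iZ_i'U=\Tr(C_iUZ_i-C_iZ_iU)=\Tr[Z_i,C_i]U.$$
So we may replace $C$ by $C-\sum C_iZ_i'+\sum[Z_i,C_i]$. This has order $\le m-\half$ and level $\le d$. \qed
\medskip

In particular, flat families have smooth traces. We combine this with the following remark:
\begin{equation}[\cL_u,C]=\kappa C\ \text{ in }\cA\quad\Longrightarrow\quad UCU^{-1}=e^{i\kappa t}C\ \text{ in }\cA.\tag{3.2}\end{equation}
Indeed, the $t$-derivative of $e^{-i\kappa t}UCU^{-1}$ is a conjugate of a flat operator, hence flat.

Put $h_N=(t-NL+i0)^{-1}$. We work with germs at $NL$ modulo smooth functions; on these $D_t$ is invertible.

\begin{stmt}{(3.3) Proposition}
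As a singularity expansion at $t=NL$,
$$\Tr\psi e^{itP}\sim a_{\gamma^N,-1}\sum_{j\ge0}\frac{(it)^j}{j!}\big\la V(I,D_t)^j\big\ra_N\,h_N.$$
\end{stmt}

\noindent{\bf Proof}: For $C\in\cA$, let $\Theta(C)$ be the germ of $\Tr Ce^{it\cL_0}$ modulo smooth functions, computed with a representative microsupported in $\Omega$. It is well defined by (3.1), and $\Theta(C\cL)=D_t\Theta(C)$. Cyclicity and (3.2) give
\begin{equation}\Theta(CC')=e^{i\kappa t}\,\Theta(C'C)\qquad\text{if }[\cL,C]=\kappa C.\tag{3.4}\end{equation}

First let $f\in\C[I]$, and take $C=e^{2\pi iS/L}$, $C'=C^{-1}f$ in (3.4). We find that $(t-NL)\Theta(f)$ is smooth, so $\Theta(f)$ is a combination of $h_N$ and $\delta(t-NL)$. Since $\cL_0$ is bounded below, $\Theta(f)$ has no wave front set in negative frequencies. This excludes $\delta$. Thus $\Theta(f)=\phi(f)h_N$ for a linear functional $\phi$ on $\C[I]$.

Next let $b=A^\mu B^{\mu+e_j}$ and choose $\vartheta\in\C$ with $e^{i\vartheta}=\rho_j$. By (1.2), $C=e^{-i\vartheta S/L}A_j$ and $C'=e^{i\vartheta S/L}b$ belong to $\cA$. Now (3.4), with $\kappa=-\vartheta/L$, gives $\rho_j^N\phi(A_jb)=\phi(bA_j)$. That is,
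$$(1-\rho_j^N)\,\phi(A^{\mu+e_j}B^{\mu+e_j})=(\mu_j+1)\,\phi(A^\mu B^\mu).$$
Comparing with (1.6), we get $\phi(f)=\phi(1)\la f\ra_N$. Hence $\Theta(f\cL^{-l})=\phi(1)\la f\ra_ND_t^{-l}h_N$. Expanding $V^j$ in powers of $\cL^{-1}$ and applying (3.1) to the tails yields
$$\Theta(V^j)\sim\phi(1)\big\la V(I,D_t)^j\big\ra_Nh_N.$$

Finally we pass from $\cL_0$ to $\cL_1=P$. Put $F_j(t,u)=\Tr\psi V^jU$. By Duhamel's formula,
$$\partial_uU=i\Big(\int_0^te^{iv\cL_u}Ve^{-iv\cL_u}\,dv\Big)U.$$
Since $[\cL_u,V]=0$ in $\cA$, the integral is $tV$ plus a flat family, by (3.2). So $\partial_uF_j=itF_{j+1}$ modulo smooth functions of $t$ depending continuously on $u$. Taylor's formula gives, modulo smooth functions,
$$F_0(t,1)=\sum_{j<m}\frac{(it)^j}{j!}\Theta(V^j)+\frac{(it)^m}{(m-1)!}\int_0^1(1-u)^{m-1}F_m(t,u)\,du.$$
As $V^m$ has level $\le-m$, the last term is of class $C^{m-n-2}$ for large $m$. This proves the expansion with the constant $\phi(1)$, and its leading term shows that $\phi(1)=a_{\gamma^N,-1}$. \qed
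\medskip

To read off the coefficients, note that
\begin{equation}D_t^{-k-1}h_N=\frac{i^{k+1}}{k!}(t-NL)^k\log(t-NL+i0).\tag{3.5}\end{equation}
Writing $t=NL+(t-NL)$ in (3.3), we obtain
\begin{equation}a_{\gamma^N,k}=a_{\gamma^N,-1}\la\mathcal F_k\ra_N,\qquad\mathcal F_k=\frac{i^{k+2}}{k!}NL\,p_{k+1}+\mathcal G_k(NL,p_1,\dots,p_k),\tag{3.6}\end{equation}
where $\mathcal G_k$ is a universal polynomial. By (1.6), $\la p_{k+1}\ra_1$ has degree $\le k+2$ in the $\beta_j$.

Formula (3.6) is the character formula [Z2, (0.1)]. Indeed, let $\chi(\varphi)=\prod_je^{i\varphi_j/2}(1-e^{i\varphi_j})^{-1}$, which is the metaplectic character up to a Maslov factor. Then $f(D_\varphi)\chi=\la f\ra_N\,\chi$ at $e^{i\varphi_j}=\rho_j^N$, as one checks for $f=A^\mu B^\mu$ by induction on $\mu$.

\section{Local formulae: Proof of Theorem I}

The $p_j$ involve the divisors $1-\rho^\mu$, which Theorem I does not allow. We remove them by expressing (3.3) through the monodromy of a formal differential equation. We use the Fermi system, take $Q,V$ from (2.1), and write $\la\cdot\ra=\la\cdot\ra_1$.

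By (1.1) and (1.3), $\tilde\cA$ acts on formal series $w=\sum_{j\ge j_0}w_j(s)\lambda^{-j/2}$ with values in $\cW$: the element $c(S)$ acts by left multiplication by $c(s)$, and $\cL^l$ acts as $(\lambda+D_s)^l$. The elements of $\cA$ commute with the map $(\tau w)(s)=\tau(w(s+L))$. By (1.5), the equation $Pw=\lambda w$ reads
\begin{equation}D_sw_j=-\sum_{l\ge1,\ m\ge0}\binom{-l/2}{m}\,r_l\,D_s^mw_{j-l-2m}.\tag{4.1}\end{equation}
A solution is therefore determined by its value at $s=L$. From now on let $w=1+w_1\lambda^{-1/2}+\cdots$ be the solution with $w(L)=1$. Every solution is of the form $wc$ with $c$ independent of $s$. In particular $\tau^{-1}w=w\,\tau^{-1}(w(0))$.

\begin{stmt}{(4.2) Proposition}
For $k\ge0$,
$$a_{\gamma,k}=\Ch(P_\gamma)\,\frac{i^{k+1}}{2\pi\,k!}\big\la Lw_{2k+2}(0)-ik\,w_{2k}(0)\big\ra.$$
\end{stmt}

\noindent{\bf Proof}: Let $G=\lambda+O(\lambda^{-1})$ be the series with coefficients in $\C[I]$ that solves $G+V(I,G)=\lambda$. Then $e^{is(G-\lambda)}$ is annihilated by $\cL+V-\lambda$. Since $Q$ has negative level, the power series $e^{-iQ}$ acts on our series, and $e^{-iQ}e^{is(G-\lambda)}$ is annihilated by $P-\lambda$. So it equals $wc$, with $c=1+O(\lambda^{-1/2})$ invertible. Applying $\tau^{-1}$ to this equality gives
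$$wc\,e^{iL(\lambda-G)}=w\,\tau^{-1}(w(0))\,\tau^{-1}c.$$
By (1.7) it follows that
\begin{equation}\big\la e^{iL(\lambda-G)}\big\ra=\big\la c^{-1}\,\tau^{-1}(w(0))\,\tau^{-1}c\big\ra=\la w(0)\ra.\tag{4.3}\end{equation}

Suppose for a moment that $V$ is a finite sum with real numbers as coefficients. The substitution $\sigma=G(\lambda)$ and an integration by parts give, modulo smooth functions,
$$\int^\infty e^{it(\sigma+V(\sigma))-iL\sigma}d\sigma=\int^\infty e^{it\lambda-iLG}\,G'\,d\lambda=\frac tL\int^\infty e^{i(t-L)\lambda}e^{iL(\lambda-G)}d\lambda.$$
Since $h_1=-i\int_0^\infty e^{i(t-L)\sigma}d\sigma$, this says that
$$\sum_j\frac{(it)^j}{j!}V(D_t)^jh_1\sim\frac tL\,e^{iL(\lambda-G)}\Big|_{\lambda=D_t}h_1.$$
At each order this is a polynomial identity in finitely many $p_j$, so it holds for $p_j\in\C[I]$ too. Only integer powers of $\lambda$ occur on the left of (4.3). Hence (3.3) becomes
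$$\Tr\psi e^{itP}\sim a_{\gamma,-1}\,\frac tL\sum_{j\ge0}\la w_{2j}(0)\ra D_t^{-j}h_1.$$
The proposition now follows from (3.5) and (0.2). \qed
\medskip

\noindent{\bf Proof of Theorem I}: Since $w_j(0)=-\int_0^Lw_j'\,ds$ for $j\ge1$, we may take
$$J_k=-\frac{i^{k+1}}{2\pi\,k!}\big\la Lw_{2k+2}'-ik\,w_{2k}'\big\ra.$$
We claim that for $j\ge1$, $w_j'$ has degree $\le3j$ in $A,B$, and that its coefficients are Fermi--Jacobi--Floquet polynomials free of the $\beta$'s, with
$$\text{weight }-1-j/2,\quad|\alpha|\le j+2,\quad\text{Jacobi degree}\le3j,\quad\text{at most }j-1\text{ integrals}.$$
This follows from (4.1) by induction. By (1.4) and (1.5), the factor $r_l$ has weight $-1-l/2$, has $|\alpha|\le l+2$, and has degree $\le l+2\le3l$ both in $A,B$ and in the Jacobi fields. Each $D_s$ lowers the weight by one and raises the bound on $|\alpha|$ by at most one. It raises neither the degrees, since $\ddot Y=-KY$, nor the number of integrals.

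By (1.6), $\la\cdot\ra$ sends an element of degree $\le6k+6$ to a polynomial of degree $\le3k+3$ in the $\beta_j$. The claim for $j=2k+2$ and $j=2k$ thus gives (i)--(iv). No step depends on the choice of parallel frame, so $J_k$ is $O(n)$-invariant. \qed
\medskip

\noindent{\bf (4.4) Remark.} The degree $3k+3$ cannot be lowered. Take a torus whose metric near $\gamma=\{y=0\}$ is
$$dy^2+(1-\half\varkappa^2y^2+y^3\cos s)^2ds^2,\qquad s\in\R/2\pi\Z,$$
with $\varkappa>0$ irrational. Then $Y^\pm=(2\varkappa)^{-1/2}e^{\pm i\varkappa s}$, $\rho=e^{2\pi i\varkappa}$ and $r_1=-X(s)^3\cos s$. By (4.1), the part of degree $3j$ of $w_j(0)$ is $(iq)^j/j!$, where $q=\int_0^{2\pi}r_1\,ds$ is regarded as a cubic in commuting variables $A,B$. On the circle $B=\bar A$, $|A|=1$, this cubic is real, and for $\varkappa=1$ it is not identically zero. The coefficient of $(AB)^{3k+3}$ in $q^{2k+2}$ is the mean of $q^{2k+2}$ over that circle, so it is positive at $\varkappa=1$. Hence $|a_{\gamma,k}/\Ch(P_\gamma)|$ grows like $|\beta|^{3k+3}$ as $\varkappa\to1$, while all the other data of Theorem I remain bounded. The same rate of growth was found for nearly degenerate billiard orbits in [KKV].

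\section{Inversion: Proofs of Theorem II and Corollary II.1}

By (0.1), the numbers $\rho^\mu$, $\mu\in\Z^n$, are distinct. We use one elementary fact, a consequence of Vandermonde's determinant: the sequences $(x^N)_{N\ge1}$, for distinct $x\in\C\setminus0$, are linearly independent.

\begin{stmt}{(5.1) Lemma}
If $f\in\C[I]$ and $\la f\ra_N=0$ for all $N\ge1$, then $f=0$.
\end{stmt}

\noindent{\bf Proof}: Write $f=\sum f_\mu A^\mu B^\mu$. By (1.6), the rational function $\sum f_\mu\,\mu!\prod_j(1-x_j)^{-\mu_j}$ vanishes at all the points $(\rho_1^N,\dots,\rho_n^N)$. Clearing denominators gives a polynomial $\sum c_\nu x^\nu$ with $\sum c_\nu(\rho^\nu)^N=0$ for all $N$. So every $c_\nu$ vanishes, and hence so does every $f_\mu$. \qed
\medskip

\noindent{\bf Proof of Theorem II}: By (0.2), the leading invariants determine the sequence
$$\det(1-P_\gamma^N)^2=\prod_{j=1}^n\big(\rho_j^{-2N}-4\rho_j^{-N}+6-4\rho_j^N+\rho_j^{2N}\big)=\sum_\mu c_\mu(\rho^\mu)^N.$$
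By linear independence, they determine the set of $5^n$ pairs $(\rho^\mu,c_\mu)$. We have $c_\mu=-4\cdot6^{n-1}$ exactly when $\mu=\pm e_j$ for some $j$. This singles out the eigenvalues $\rho_j^{\pm1}$. Fix a labelling of them.

Suppose that $p_1,\dots,p_k$ are known, where $k\ge0$. Since $a_{\gamma^N,-1}\ne0$, formula (3.6) gives $\la p_{k+1}\ra_N$ for every $N$. By (5.1) these numbers determine $p_{k+1}$. Thus all the $p_j$ are determined, and so are the $\tilde p_j$ for each choice of the logarithms $\theta_j$. The classical normal form is the principal symbol of (0.3). \qed
\medskip

\noindent{\bf Proof of Corollary II.1}: By non-degeneracy and compactness, only finitely many closed geodesics have length below a given bound. By [DG], the singularity of $\Tr e^{itP}$ at $t>0$ is the sum of the contributions of the closed geodesics of length $t$. At $t=NL$ these are $\gamma^N$ and its reverse. Their contributions are equal, because $e^{itP}$ has a symmetric kernel and the transpose of $\psi$ is a cutoff to $-\Gamma$. They are non-zero by (0.2). So the spectrum determines the length spectrum. By simplicity, the primitive lengths are those which are not integer multiples of smaller ones. For each of them the spectrum determines all the $a_{\gamma^N,k}$, and Theorem II applies. \qed

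\end{document}
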